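\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathsf E}
\newcommand{\N}{\mathsf N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\claim}[1]{\par\smallskip\noindent\emph{Claim #1.}}
\title{A short proof of Douglas' conjecture for Kronecker quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
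\maketitle

\begin{abstract}
Douglas' conjecture, recently proved by Okada, says that the Euler characteristics of $m$-Kronecker moduli spaces grow exponentially at a rate depending continuously on the slope. We give a short proof that handles every $m\ge3$, and both rational and irrational slopes, with one argument.
\end{abstract}

\section{Introduction and statement of the theorem}

Fix an integer $m\ge3$. A representation of the $m$-Kronecker quiver of dimension $(a,b)$ is an $m$-tuple of linear maps $\mathbb C^a\to\mathbb C^b$. It is stable if $av>bu$ whenever $(u,v)$ is the dimension of a nonzero proper subrepresentation. For coprime $a,b\ge1$, write $\cM(a,b)$ for the moduli space of stable representations and $E_m(a,b)$ for its topological Euler characteristic. Let $\cA_m$ be the set of coprime pairs with $\cM(a,b)\ne\emptyset$, and put
\[
 \lambda_\pm=\frac{m\pm\sqrt{m^2-4}}2,\qquad I_m=[\lambda_-,\lambda_+].
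\]
The following statement is Douglas' conjecture, as formulated in \cite[Conjecture 6.1]{Weist}. Its first proof is due to Okada \cite[Theorem 1.1]{Okada}.

\begin{theorem}\label{thm:main}
There is a continuous function $F_m\colon I_m\to\R$, zero at $\lambda_\pm$ and positive on $(\lambda_-,\lambda_+)$, such that
\[
 \lim_{i\to\infty}\frac{\log E_m(a_i,b_i)}{a_i}=F_m(r)
\]
for every $r\in I_m$ and every sequence $(a_i,b_i)$ in $\cA_m$ with $a_i\to\infty$ and $b_i/a_i\to r$.
\end{theorem}

\subsection{The forest model and the comparison of words}

As in \cite{Okada}, we start from the tight grading formula of Burcroff, Lee and Mou \cite{BLM1,BLM2}. We also owe to \cite{Okada} the plan of comparing words by insertions and deletions, the shells used to repair a grading, and the treatment of the endpoints by reflection. No result of \cite{Okada} is assumed. The results we quote are Theorems~\ref{thm:symmetry} and~\ref{thm:tight} below, both of which are also quoted there.

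In \cite{Okada}, a grading must remain connected after every edit, and the insertion step needs $m\ge4$. The case $m=3$ then requires exchanges of runs and, near slope one, a separate count of torus fixed points. Integer, nonintegral rational and irrational slopes are treated by different arguments.

Here we rewrite tight gradings as trees subject to one rule, which survives the insertion and deletion of letters. An edit merely breaks a tree into a forest. We reconnect the forest only at the end, by a construction that works for all $m\ge3$. One estimate on edit distance then shows that the lower limit of the growth rate is at least the upper limit.

\section{A forest model for Euler characteristics}

\subsection{Symmetries and dimension}

Put $Q(a,b)=mab-a^2-b^2=(\lambda_+a-b)(b-\lambda_-a)$.

\begin{theorem}[{\cite[Proposition 4.3]{Weist}}]\label{thm:symmetry}
Let $a,b\ge1$ be coprime.
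\begin{enumerate}
\item $E_m(a,b)=E_m(b,a)$. If $ma>b$, then also $E_m(a,b)=E_m(a,ma-b)$.
\item If $\cM(a,b)$ is nonempty, then its dimension is $Q(a,b)+1$.
\end{enumerate}
\end{theorem}

\subsection{Tight gradings}

All words are in the letters $\E$ and $\N$, and $|w|$ is the length of $w$. A \emph{grading} $g$ assigns a nonnegative integer, its \emph{grade}, to each position of a word. On a finite word, the \emph{weight} of $g$ is $\prod_i\binom m{g(i)}$.

For each coprime pair $b>a\ge1$, fix integers $d_1>a$ and $d_2>b$ with
\[
 bd_1-ad_2=1,
\]
and put $n=d_1+d_2$. Let $c=(c_i)_{i\in\Z}$ be the word with $c_i=\N$ if $\floor{id_2/n}>\floor{(i-1)d_2/n}$ and $c_i=\E$ otherwise. It has period $n$. Read as east and north steps, $c_1\cdots c_n$ is the maximal Dyck path from $(0,0)$ to $(d_1,d_2)$.

\begin{definition}\label{def:tight}
Let $g$ be an $n$-periodic grading of $c$ such that, in one period, the letters $\N$ have total grade $a$ and the letters $\E$ have total grade $b$.
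\begin{enumerate}
\item If $c_u=\E$ and $g(u)>0$, the \emph{shadow} $\Sh(u)$ is the shortest interval $[u,t]$ in which the number of letters $\N$ equals the total grade of the letters $\E$. If $c_v=\N$ and $g(v)>0$, the shadow $\Sh(v)$ is the shortest interval $[s,v]$ in which the number of letters $\E$ equals the total grade of the letters $\N$. Since $b<d_2$ and $a<d_1$, shadows exist and are shorter than a period.
\item The grading is \emph{compatible} if there are no positively graded $u,v$ with $c_u=\E$, $c_v=\N$, $v\in\Sh(u)$ and $u\in\Sh(v)$.
\item A compatible grading is \emph{tight} if every positively graded $\N$ lies in the shadow of some $\E$.
\end{enumerate}
\end{definition}

This is the definition of \cite{BLM1} and \cite[Section 4]{BLMMR} with sign $\epsilon=-1$, lifted from the cyclic path to $\Z$. In those papers a shadow records only the letters of the opposite type.

\begin{theorem}[\cite{BLM2,RW}]\label{thm:tight}
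For coprime $b>a\ge1$,
\[
 mE_m(a,b)=\sum_{g\text{ tight}}\ \prod_{i=1}^n\binom m{g(i)}.
\]
\end{theorem}

Indeed, by \cite[Theorem 1.1]{BLM2} the sum is the coefficient of $x^ay^b$ in the wall-function of direction $(a,b)$ of the scattering diagram with initial functions $(1+x)^m$ and $(1+y)^m$. By \cite[Corollary 9.1 and Theorem 12.1]{RW}, that coefficient is $mE_m(a,b)$.

\subsection{Forests on a word}

\begin{definition}\label{def:forest}
Let $\pi$ be a partially defined map on the positions of a word, sending each $\E$ in its domain to an $\N$ on its right and each $\N$ in its domain to an $\E$ on its left.
\begin{enumerate}
\item We call $\pi(j)$ the \emph{parent} of $j$, and $j$ a \emph{child} of $\pi(j)$. A position without a parent is a \emph{root}. The \emph{grading of $\pi$} assigns to each position its number of children.
\item The \emph{span} $S_j$ is the interval between $j$ and $\pi(j)$, with $j$ included and $\pi(j)$ excluded.
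\item We call $\pi$ a \emph{forest} if, for all $i,j$ in its domain,
\begin{equation}\label{eq:rule}
 \pi(i)\in S_j\quad\Longrightarrow\quad i\in S_j.
\end{equation}
\item A \emph{tree} is a forest on a finite word whose only root is the first position. We write $Z(w)$ for the total weight of those gradings of $w$ that come from a tree.
\end{enumerate}
\end{definition}

For two letters of the same type, \eqref{eq:rule} says that the arcs joining them to their parents do not cross. For an $\E$ at $s$ and an $\N$ at $t$, it fails, in either order, exactly when
\begin{equation}\label{eq:conflict}
 s\le\pi(t)<\pi(s)\le t.
\end{equation}
The rule resembles the one defining Tamari interval-posets \cite{CP}. A different tree model, for the tight gradings of the central wall, is given in \cite{BLM3}.

A \emph{run} is a word $\E\N^j$ with $j\ge1$. We call a word \emph{admissible} if it is a concatenation of at least two runs and any two consecutive runs together contain at most $m$ letters $\N$. In particular, each of its runs has $j\le m-1$.

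\begin{proposition}\label{prop:model}
For coprime $b>a\ge1$, put $w(a,b)=c_1\cdots c_{a+b+1}$.
\begin{enumerate}
\item The word $w(a,b)$ begins with $\E$, ends with $\N$, and has $a+1$ letters $\E$ and $b$ letters $\N$.
\item If $b/a\le m/2$, then $w(a,b)$ is admissible.
\item $mE_m(a,b)=Z(w(a,b))$.
\end{enumerate}
\end{proposition}

The matching of each $\N$ to an $\E$ and the height argument in the following proof appear in \cite[Section 2]{Okada}, where the latter is traced to \cite{BLMMR}.

\begin{proof}
Let $h(i)\in[0,n-1]$ be the residue of $id_2$ modulo $n$. Then $h(i)-h(i-1)$ equals $d_2$ if $c_i=\E$ and $-d_1$ if $c_i=\N$. Consequently,
\begin{equation}\label{eq:height}
 c_i=\E\quad\Longleftrightarrow\quad h(i)\ge d_2.
\end{equation}

\claim1 This follows from \eqref{eq:height}, $h(1)=d_2$ and $(a+b+1)d_2=bn+(d_2-1)$.

\claim2 The slope $\rho=d_2/d_1=b/a-1/(ad_1)$ lies in $[1,m/2]$. The $k$th east step of the maximal Dyck path is followed by $\floor{k\rho}-\floor{(k-1)\rho}\ge1$ north steps. Two consecutive such numbers add up to at most $\lceil2\rho\rceil\le m$. Now use Claim~1.

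\claim3 Let $g$ be as in Definition~\ref{def:tight}. Reading $c$ from left to right, replace an $\E$ at $u$ by $g(u)$ opening brackets, and each $\N$ by one closing bracket. If the bracket at $t$ is matched with a bracket at $u$, put $\pi_g(t)=u$. Define the parents of the letters $\E$ in the same way, reading from right to left with the letters interchanged.

Since shadows exist, every opening bracket is matched. Thus $g$ is the grading of $\pi_g$, and $\Sh(i)$ is the interval from $i$ to its farthest child. Arcs of the same type do not cross. If \eqref{eq:conflict} holds, then $u=\pi_g(t)$ and $v=\pi_g(s)$ violate compatibility. Conversely, if $u$ and $v$ violate compatibility, their farthest children $t$ and $s$ satisfy \eqref{eq:conflict}. Hence $g$ is compatible if and only if $\pi_g$ is a forest.

Suppose that $g$ is tight. Shadows of letters $\E$ are nested or disjoint. Let $[u_k,t_k]$, $1\le k\le M$, represent the maximal ones modulo $n$. By tightness, these intervals and their translates contain every positively graded position. Let $S_{t_k}=(u_k,t_k]$ contain $p_k$ letters $\E$ and $q_k$ letters $\N$. The definition of a shadow gives $\sum q_k=b$. By \eqref{eq:rule}, $S_{t_k}$ contains all children of its letters $\N$, so $\sum p_k\ge a$. By \eqref{eq:height}, $h(u_k)\ge d_2>h(t_k)$. Therefore
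\[
 1\le M\le\sum_k\bigl(h(u_k)-h(t_k)\bigr)=\sum_k(q_kd_1-p_kd_2)\le bd_1-ad_2=1.
\]
So $M=1$, $(p_1,q_1)=(a,b)$ and $h(u_1)=d_2$. As $\gcd(d_2,n)=1$, we may take $u_1=1$, and then $t_1=a+b+1$. The positions of $[1,t_1]$ have $a+b$ children in all, and these lie in $[2,t_1]$. Hence $\pi_g$ restricts to a tree on $w(a,b)$, and $g$ vanishes on the rest of the period.

Conversely, let $\pi$ be a tree on $w(a,b)$. Extend its grading by zero to $[1,n]$, and then periodically, to obtain $g$. By Claim~1 the total grades are $a$ and $b$. The arcs of $\pi$ of either type do not cross and use all brackets of that type in $w(a,b)$, apart from the closing bracket at position~$1$. So they are the bracket matchings, and $\pi_g$ consists of the translates of $\pi$. It is a forest, so $g$ is compatible. Every $\N$ of $w(a,b)$ has a parent, so $g$ is tight.

The tight gradings are thus exactly the gradings of trees on $w(a,b)$, extended by zero. Since $\binom m0=1$, Theorem~\ref{thm:tight} proves the claim.
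\end{proof}

\begin{example}
We have $w(2,3)=\E\N\E\N\E\N$. Every tree on it has $\pi(2)=\pi(6)=1$ and $\pi(5)=6$, while $(\pi(3),\pi(4))$ is $(4,1)$, $(6,1)$ or $(6,3)$. Hence
\[
 mE_m(2,3)=\binom m3m^2+\binom m3\binom m2+\binom m2^2m,
\]
which gives the known value $E_3(2,3)=13$.
\end{example}

\section{Edits and shells}

From now on words are finite, and forests have all grades at most $m$; the other gradings have weight zero.

\begin{definition}
\leavevmode
\begin{enumerate}
\item Let $Z_k(w)$ be the total weight of those gradings of $w$ that come from a forest with at most $k$ roots. Each grading is counted once.
\item Let $\dist(w,w')$ be the least number of insertions and deletions of single letters that turn $w$ into $w'$.
\end{enumerate}
\end{definition}

\subsection{Concatenation, insertion and deletion}

\begin{lemma}\label{lem:edit}
Let $w$ and $w'$ be words.
\begin{enumerate}
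\item $Z(w)\le2^{m|w|}$, and $Z(w)^K\le Z_K(w^K)$ for all $K\ge1$.
\item If $D=\dist(w,w')$, then
\[
 Z_k(w)\le4^{mD}\binom{|w|+D}{D}Z_{k+mD}(w').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Claim 1.} The first bound follows from $\sum_j\binom mj=2^m$. For the second, place $K$ trees side by side.

\claim2 Fix a way to obtain $w'$ from $w$ by deletions followed by insertions, $D$ in all. For each grading $g$ counted by $Z_k(w)$, choose a forest with that grading and at most $k$ roots. Remove the deleted letters with all their arcs, and add the inserted letters as childless roots. Rule \eqref{eq:rule} depends only on the relative order of $i,\pi(i),j,\pi(j)$, so we obtain a forest on $w'$. Each edit creates at most $m$ roots. Hence the new grading $g'$ is counted by $Z_{k+mD}(w')$.

A deleted letter has at most one parent. So, on the surviving letters, $g-g'$ is nonnegative with sum at most $D$. There are at most $\binom{|w|+D}D$ possibilities for this difference. Fix it and $g'$. Then $g$ is determined except at the deleted letters, and summing over the grade of one of them gives a factor at most $2^m$. At each of the at most $D$ surviving letters where $g\ne g'$, we have $\binom m{g(i)}\le2^m\binom m{g'(i)}$. The gradings $g$ with these data therefore have total weight at most $4^{mD}$ times the weight of $g'$.
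\end{proof}

\subsection{Completing a forest to a tree}

The grading of a forest determines how many roots of each type it has. For instance, the number of roots $\N$ is the number of letters $\N$ minus the total grade of the letters $\E$.

\begin{lemma}\label{lem:adopt}
Consider a forest on $w$, and let $0\le k\le m$.
\begin{enumerate}
\item If it has at least $k$ roots $\N$, there is a forest on $\E w$ in which the new letter is a root of grade $k$ and the letters of $w$ keep their grades.
\item If it has at least $k$ roots $\E$, the same holds for $w\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing words and interchanging the two letters turns Claim~1 into Claim~2, so we prove Claim~1. Among the forests on $w$ with the given grading, choose $\pi$ with $\sum_j\#S_j$ minimal.

We first show that no root $\N$ lies in the span of an $\N$. Otherwise, let $t$ be such a root, and let $S_j=(\pi(j),j]$ be a shortest span of an $\N$ containing $t$. Make $t$ a child of $\pi(j)$, and make $j$ a root. The grading is unchanged and $\sum\#S_j$ decreases, so it suffices to check \eqref{eq:rule}.
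\begin{itemize}
\item An old span containing $\pi(j)$ contains $j$, and hence contains $t$.
\item Suppose that $\pi(i)$ lies in the new span $(\pi(j),t]$. Then $i\in S_j$. If $i>t$, then $i$ is an $\N$ and $t\in S_i\subsetneq S_j$, contrary to the choice of $j$. Hence $i\in(\pi(j),t]$.
\end{itemize}

Now put the new $\E$ at position $0$ and make it the parent of $k$ roots $\N$. Position $0$ lies in no span, so only the new spans $(0,t]$ need checking. If $\pi(i)\in(0,t]$ and $i>t$, then $i$ is an $\N$ whose span contains the former root $t$. We have just excluded this.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $W$ be an admissible word with $\nu$ runs.
\begin{enumerate}
\item Let $1\le P\le\nu/2$, and let $V$ be $W$ without its first $P$ and last $P$ runs. If $2k\le P$, then $Z_k(V)\le Z(W)$.
\item $Z(W)\ge m^{\floor{\nu/2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a forest on a word $X$ has $x$ roots $\E$ and $y$ roots $\N$, and let $1\le u,v\le m-1$. We build a forest on the \emph{shell} $\E\N^u\,X\,\E\N^v$ in three steps.
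\begin{enumerate}
\item[(i)] On $\N^u\,X\,\E\N^{v-1}$, make the first $u$ letters roots and the last $v-1$ letters children of the $\E$ preceding them. There are now $x+1$ roots $\E$ and $y+u$ roots $\N$.
\item[(ii)] By Lemma~\ref{lem:adopt}, append an $\N$ of grade $\min(x+1,3)$.
\item[(iii)] By Lemma~\ref{lem:adopt}, prepend an $\E$ of grade $\min(y+u+1,m)$.
\end{enumerate}
The letters of $X$ keep their grades, all new grades are at most $m$, and the first letter is a root. The numbers of roots become
\begin{equation}\label{eq:roots}
 x'=\max(x-1,1),\qquad y'=\max(y+u+1-m,0).
\end{equation}

\claim1 Start with a forest on $V$ having at most $k$ roots, and add the $P$ removed pairs of runs as shells, from the inside out. By \eqref{eq:roots}, we end with $x=1$. The number $y$ never increases, and if positive it decreases whenever $u\le m-2$. Of any two consecutive runs of $W$, one has $u\le\floor{m/2}\le m-2$. This happens at least $\floor{P/2}\ge k$ times, so we end with $y=0$. The result is a tree on $W$. Its grading extends the given one and has at least the same weight. Distinct gradings of $V$ have distinct extensions.

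\claim2 Take $P=\floor{\nu/2}$. Then $V$ is empty or a single run; in the latter case, make its $\E$ the parent of its letters $\N$. Add the $P$ shells. Throughout we have $x\le1$ and $y=0$, so we obtain a tree. Each step (ii) adds a letter of grade $1$ or $2$, which contributes a factor at least $m$ to the weight.
\end{proof}

\section{The edit distance between mechanical words}

\begin{definition}
A word is \emph{mechanical} with \emph{density} $\sigma\in(0,1)$ and \emph{intercept} $\varphi\in\R$ if its $i$th letter is $\N$ exactly when $\floor{\varphi+i\sigma}>\floor{\varphi+(i-1)\sigma}$.
\end{definition}

Every block of consecutive letters of $w(a,b)$ is mechanical with density $d_2/n$. The next lemma is a version, allowing the density to vary, of the classical fact that codings of a rotation are close in edit distance \cite{Feldman}; see also \cite{BP} and the comparisons in \cite{Okada}.

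\begin{lemma}\label{lem:mechanical}
Let $\tau\in(0,1)$ and $\varepsilon>0$. There are $\delta>0$ and $\ell_0$ such that $\dist(w,w')\le\varepsilon\ell$ for all mechanical words $w,w'$ of the same length $\ell\ge\ell_0$ whose densities are within $\delta$ of $\tau$.
\end{lemma}

\begin{proof}
Let $p/q\in(0,1)$ be in lowest terms and let $1\le k\le q$ be an integer. For $y\in\Z$, let $z^y$ be the mechanical word of length $\ell$, density $p/q$ and intercept $y/q$. Since $p$ is invertible modulo $q$, the words $z^y$ and $z^0$ are cut from the same periodic word with a shift of fewer than $q$ places. Their restrictions to any interval are therefore at distance at most $2q$.

Let $w$ have length $\ell$, density $\sigma$ and intercept $\varphi$. Write
\[
 \varphi+i\sigma=\frac{ip+x_i}q,\qquad x_i=q\varphi+i(q\sigma-p),
\]
and let $y_i$ be the largest multiple of $k$ not exceeding $x_i$. The sequence $y_i$ is monotone. Hence $[1,\ell]$ splits into at most $\ell|q\sigma-p|/k+2$ intervals on which $y_i$ is constant.

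Let $J$ be such an interval, with $y_i=y$. For $i\in J$ we have $0\le x_i-y<k$. So $\floor{\varphi+i\sigma}=\floor{(ip+y)/q}$, unless $ip+y$ is congruent modulo $q$ to one of $-1,\dots,-(k-1)$. There are at most $(k-1)(\#J/q+1)$ exceptional indices, and each affects at most two letters. Allowing also for the first letter of $J$, the words $w$ and $z^y$ differ in at most $2(k-1)\#J/q+2q$ positions of $J$. Replacing a letter takes two edits. Thus the restrictions of $w$ and $z^0$ to $J$ are at distance at most $4(k-1)\#J/q+6q$. Summing over $J$ gives
\begin{equation}\label{eq:distance}
 \frac{\dist(w,z^0)}\ell\le\frac{4(k-1)}q+\frac{6q^2}k\left|\sigma-\frac pq\right|+\frac{12q}\ell.
\end{equation}

We choose $p/q$ and $k$ so that the first two terms add up to less than $\varepsilon/4$ at $\sigma=\tau$. If $\tau$ is rational, take $p/q=\tau$ and $k=1$. Otherwise, Dirichlet's theorem gives $|\tau-p/q|<q^{-2}$ with $q$ as large as we like, and for $k=\lceil\sqrt q\,\rceil$ the two terms add up to at most $10/\sqrt q$. With these choices, \eqref{eq:distance} is less than $\varepsilon/2$ for all $\sigma$ near $\tau$ and all large $\ell$. The same bound holds for $w'$, and the triangle inequality finishes the proof.
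\end{proof}

\section{Slopes between $1$ and $m/2$}

Let $\cR_m$ be the set of coprime pairs of positive integers with $1<b/a\le m/2$. Proposition~\ref{prop:model}, Lemma~\ref{lem:edit}(1) and Lemma~\ref{lem:shell}(2) give
\begin{equation}\label{eq:bounds}
 m^{\lceil a/2\rceil}\le mE_m(a,b)\le2^{m(a+b+1)}\qquad\bigl((a,b)\in\cR_m\bigr).
\end{equation}

\begin{proposition}\label{prop:limit}
Let $r\in[1,m/2]$.
\begin{enumerate}
\item As $a\to\infty$ and $b/a\to r$ with $(a,b)\in\cR_m$, the quantity $\frac1a\log E_m(a,b)$ tends to a finite limit $f(r)$.
\item The function $f$ is positive and continuous on $[1,m/2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Claim 1.} Since $|w(a,b)|/a\to1+r$, Proposition~\ref{prop:model} reduces the claim to the convergence of $\log Z(w(a,b))/|w(a,b)|$. Let $\gamma^-\le\gamma^+$ be its lower and upper limits. They are finite and nonnegative by \eqref{eq:bounds}.

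Choose sequences of words $w_i$ and $W_i$ of the form $w(a,b)$, with $a\to\infty$ and $b/a\to r$ in $\cR_m$, that realize $\gamma^+$ and $\gamma^-$ respectively. Passing to a subsequence of the $W_i$, we may assume that $|W_i|/|w_i|\to\infty$. The densities of both sequences tend to $r/(1+r)$, because $d_2/d_1=b/a-1/(ad_1)$. We drop the index $i$ and put $L=|W|$.

Fix $0<\varepsilon<1/(2m)$, and put $P=\floor{\varepsilon L}$. A run of $W$ has at most $m$ letters. We can therefore remove $P$ runs from each end of $W$, and the remaining word $V$ has $|V|\ge(1-2m\varepsilon)L$. Cut $V$ into $K=\floor{|V|/|w|}$ blocks of length $|w|$ and a shorter remainder. By Lemma~\ref{lem:mechanical}, the blocks are at distance $o(|w|)$ from $w$, uniformly. Hence
\[
 D:=\dist(w^K,V)\le K\cdot o(|w|)+|w|=o(L).
\]
Also $K\le L/|w|=o(L)$. So $2(K+mD)\le P$ for large $i$, and Lemmas~\ref{lem:edit} and~\ref{lem:shell}(1) give
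\[
 Z(w)^K\le Z_K(w^K)\le4^{mD}\binom{L+D}DZ_{K+mD}(V)\le4^{mD}\binom{L+D}DZ(W).
\]
Since $D=o(L)$, the logarithm of $4^{mD}\binom{L+D}D$ is $o(L)$. Moreover, $K|w|\ge(1-2m\varepsilon)L-o(L)$. Taking logarithms, dividing by $L$ and letting $i\to\infty$, we obtain $(1-2m\varepsilon)\gamma^+\le\gamma^-$. As $\varepsilon$ is arbitrary, $\gamma^+=\gamma^-$.

\claim2 By \eqref{eq:bounds}, $f\ge\frac12\log m$. Let $r_i\to r$ in $[1,m/2]$. By Claim~1 at $r_i$, we can choose $(a_i,b_i)\in\cR_m$ with
\[
 a_i>i,\qquad\left|\frac{b_i}{a_i}-r_i\right|<\frac1i,\qquad
 \left|\frac{\log E_m(a_i,b_i)}{a_i}-f(r_i)\right|<\frac1i.
\]
Claim~1 at $r$ then shows that $f(r_i)\to f(r)$.
\end{proof}

\section{Reflection and endpoints}

\subsection{Reduction of slopes}

\begin{lemma}\label{lem:fold}
There is a continuous map $r\mapsto\bar r$ from $(\lambda_-,\lambda_+)$ to $[1,m/2]$ with the following property. For each coprime pair $(a,b)$ of positive integers with $Q(a,b)>0$, there is such a pair $(\bar a,\bar b)$ with
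\[
 \bar b/\bar a=\overline{b/a},\qquad Q(\bar a,\bar b)=Q(a,b),\qquad E_m(\bar a,\bar b)=E_m(a,b).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_+$, so that $\lambda_-=1/\lambda$ and $m=\lambda+1/\lambda$. The function
\[
 t(r)=\log\frac{\lambda r-1}{\lambda-r}
\]
is an increasing homeomorphism from $(\lambda_-,\lambda_+)$ onto $\R$. Substitution gives
\[
 t(1/r)=-t(r),\qquad t(m-r)=2\log\lambda-t(r).
\]
In particular, $t$ maps $[1,m/2]$ onto $[0,\log\lambda]$. The maps $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(a,ma-b)$ preserve $Q$ and coprimality, and preserve positivity when $Q>0$. By Theorem~\ref{thm:symmetry} they preserve $E_m$. They act on $t(b/a)$ as the reflections in $0$ and in $\log\lambda$. Finitely many of these reflections move any real number to its distance from $(2\log\lambda)\Z$. So we define $\bar r$ by requiring $t(\bar r)$ to be the distance from $t(r)$ to $(2\log\lambda)\Z$.
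\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Define
\[
 F_m(r)=f(\bar r)\sqrt{\frac{Q(1,r)}{Q(1,\bar r)}}\quad(\lambda_-<r<\lambda_+),\qquad F_m(\lambda_\pm)=0.
\]
On $[1,m/2]$, the function $f$ is continuous and positive, hence bounded, and $Q(1,\cdot)\ge m-2\ge1$. Since $Q(1,\lambda_\pm)=0$, it follows that $F_m$ is continuous on $I_m$ and positive in its interior.

Let $(a,b)$ run through a sequence in $\cA_m$ with $a\to\infty$ and $b/a\to r$. Suppose first that $\lambda_-<r<\lambda_+$. Then $Q(a,b)>0$ eventually, and Lemma~\ref{lem:fold} gives
\[
 \frac{\bar b}{\bar a}\longrightarrow\bar r,\qquad
 \frac{\bar a}a=\sqrt{\frac{Q(1,b/a)}{Q(1,\bar b/\bar a)}}\longrightarrow\sqrt{\frac{Q(1,r)}{Q(1,\bar r)}}>0.
\]
Thus $\bar a\to\infty$. In particular $(\bar a,\bar b)\ne(1,1)$ eventually, so $(\bar a,\bar b)\in\cR_m$. By Proposition~\ref{prop:limit},
\[
 \frac{\log E_m(a,b)}a=\frac{\bar a}a\cdot\frac{\log E_m(\bar a,\bar b)}{\bar a}\longrightarrow F_m(r).
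\]

Suppose now that $r=\lambda_\pm$. Then $Q(a,b)/a^2\to0$, so it suffices to prove that
\begin{equation}\label{eq:endpoint}
 0\le\log E_m(a,b)\le2m^2\sqrt{\max(Q(a,b),0)}\qquad\bigl((a,b)\in\cA_m\bigr).
\end{equation}
If $Q(a,b)>0$, then $\bar a^2\le Q(a,b)$ and $\bar a+\bar b+1\le2m\bar a$. So \eqref{eq:endpoint} follows from \eqref{eq:bounds} when $(\bar a,\bar b)\in\cR_m$, and from $\cM(1,1)=\mathbb P^{m-1}$ when $(\bar a,\bar b)=(1,1)$. The value $Q(a,b)=0$ does not occur, because $\lambda_\pm$ are irrational. If $Q(a,b)<0$, then $\cM(a,b)$ has dimension zero by Theorem~\ref{thm:symmetry}(2). It is irreducible, being a quotient of an open subset of a vector space. Hence it is a point and $E_m(a,b)=1$. This proves \eqref{eq:endpoint} and the theorem. \qed

\end{document}
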